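\documentclass[]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=cyan]{hyperref}

\DeclareMathOperator{\diam}{diam}
\newcommand{\norm}[1]{\left\|{#1}\right\|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Tree indices and a midpoint derivation]{On the tree indices of Banach spaces and a midpoint derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Basset, Lancien and Proch\'azka characterized the dyadic tree index and the sprawling tree index of a Banach space through sub-Lipschitz embeddings of diamond graphs of ordinal height. They deduced that these indices and the corresponding infinite tree properties are bi-Lipschitz invariants. We give a short proof of their theorems, which handles both indices at once and does not use separability. It rests on one set derivation, defined by midpoints. The invariance comes directly from an inclusion between sets of difference quotients, and the metric characterization from an exact formula for the derived sets.
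\end{abstract}

\maketitle

\section{Introduction}

The classical way to carry a linear property through a bi-Lipschitz embedding is to differentiate the embedding, which requires a target with the Radon-Nikod\'ym Property. Bourgain and Rosenthal \cite{BR} built a space which fails this property and yet contains no bounded infinite separated dyadic tree. Properties defined by trees therefore call for another method, and diamond graphs have provided it. Johnson and Schechtman \cite{JS} used the finite diamonds to characterize super-reflexivity. Ostrovskii \cite{O11,O14} characterized the Infinite Tree Property by maps on the infinite diamond which are bi-Lipschitz on certain \emph{active} pairs of points. Such maps are now called sub-Lipschitz embeddings.

Recently, Basset, Lancien and Proch\'azka \cite{BLP} introduced two ordinal indices, the dyadic tree index $DT(X)$ and the sprawling tree index $ST(X)$. They related them to the dyadic and countably branching diamonds $D^2_\alpha$ and $D^\omega_\alpha$ of ordinal height, whose construction goes back to Basset \cite{Basset}. Their main results, stated for separable $X$ as Theorems 1.1 and 1.2 of \cite{BLP}, are as follows. All the definitions are given in Sections \ref{s:derivation} and \ref{s:diamonds}.

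\begin{theorem}\label{t:A}
Let $X$ and $Y$ be Banach spaces such that $Y$ bi-Lipschitz embeds into $X$.
\begin{enumerate}
\item For $0<\alpha<\omega_1$, there is a sub-Lipschitz embedding of $D_\alpha^2$ into $X$ exactly when $DT(X)>\alpha$.
\item $DT(Y)\le DT(X)$.
\item If $Y$ has the Infinite Tree Property, then $X$ has it too.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:B}
Let $X$ and $Y$ be Banach spaces such that $Y$ bi-Lipschitz embeds into $X$.
\begin{enumerate}
\item For $0<\alpha<\omega_1$, there is a sub-Lipschitz embedding of $D_\alpha^\omega$ into $X$ exactly when $ST(X)>\alpha$.
\item $ST(Y)\le ST(X)$.
\item If $Y$ has the Infinite Sprawling Tree Property, then $X$ has it too.
\end{enumerate}
\end{theorem}

In \cite{BLP}, the assertions (1) are obtained from four transfinite constructions, one for each implication, and (2) is deduced from (1). To pass from (2) to (3), it is shown that a separable space without infinite trees has a countable index. This takes an adaptation of Bourgain's argument on well-founded closed trees \cite{Bourgain}, and four more transfinite inductions which identify the indices with heights of such trees. Theorem \ref{t:A}(3) was known earlier from Ostrovskii's characterization \cite[Theorem 1.12]{O14}. A countably branching version of that characterization is stated in \cite[Theorem 7.11]{BLP}.

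The purpose of this note is to give a simpler proof. For a set $K$, let $m_\delta(K)$ be the set of common midpoints of $\kappa$ segments $[p_i,q_i]$ with endpoints in $K$ and with $\delta$-separated $p_i$'s. In Section \ref{s:derivation} we observe that the iterates $m_\delta^\alpha(B_X)$ compute $DT(X)$ when $\kappa=2$ and $ST(X)$ when $\kappa=\omega$, and that an infinite tree amounts to a non empty set with $K\subset m_\delta(K)$. From then on the two theorems are a single statement, which follows from two facts.
\begin{itemize}
\item If $Q(K)$ is the set of all difference quotients of an embedding of distortion $L$ in the directions of $K$, then $Q(m_\delta(K))\subset m_{\delta/L}(Q(K))$. This gives (2) and (3) at once, with no graphs and no descriptive set theory (Section \ref{s:quotients}).
\item For a convex set $C$, the set $m_\delta^\alpha(C)$ is exactly the set of increments between the two poles of suitable maps on $D_\alpha^\kappa$. Taking for $C$ the unit ball, and then a translate of it, gives both implications in (1) (Section \ref{s:diamonds}).
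\end{itemize}
Section \ref{s:countable} is not needed for the two theorems. It shows that the countability of the indices and the application to universal spaces in \cite{BLP} also have short proofs in this setting.

Several ingredients are borrowed. The correspondence between the quadrilaterals of a diamond and the splittings of a tree comes from \cite{JS,O11,O14} and is used throughout \cite{BLP}. The translation that keeps a tree away from the origin is taken from \cite{O14,BLP}. Measuring finite dyadic trees to construct functions is a familiar idea in renorming theory; see \cite{Enflo,GR}. What we add is the common derivation for the two indices, together with Lemma \ref{l:quotients} and Proposition \ref{p:diamond}.

\section{Tree indices and the midpoint derivation}\label{s:derivation}

Banach spaces are real, and $B_X$ is the closed unit ball of $X$. We write $\omega$ for the first infinite ordinal and $\omega_1$ for the first uncountable one.

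\subsection{Dyadic trees and sprawling trees}
We recall the definitions of \cite[Section 3]{BLP}, in recursive form. Given $\delta>0$, consider two ways of splitting a vector $x\in X$:
\begin{align}
&x=\tfrac12(p+q)\quad\text{and}\quad\norm{p-x}\ge\delta;\tag{D}\label{e:D}\\
&x=\tfrac12(p_i+q_i)\ \text{ for all } i<\omega\quad\text{and}\quad\norm{p_i-p_j}\ge\delta\ \text{ for all } i\ne j.\tag{S}\label{e:S}
\end{align}

\begin{definition}
A \emph{$\delta$-$0$-tree} is a single vector, called its root. A \emph{$\delta$-$(\alpha+1)$-tree} consists of a root $x$ and of two $\delta$-$\alpha$-trees whose roots $p,q$ satisfy \eqref{e:D}. For a limit ordinal $\alpha<\omega_1$, a \emph{$\delta$-$\alpha$-tree} consists of a root $x$ and, for each $\beta<\alpha$, of a $\delta$-$\beta$-tree with the same root $x$. An \emph{infinite $\delta$-tree} is a family indexed by $\{0,1\}^{<\omega}$ in which every vector splits into its immediate successors according to \eqref{e:D}.

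\emph{Sprawling trees} are defined in the same way with \eqref{e:S} in place of \eqref{e:D}. Thus a $\delta$-$(\alpha+1)$-sprawling tree has a $\delta$-$\alpha$-sprawling tree rooted at each $p_i$ and at each $q_i$, and an infinite $\delta$-sprawling tree is indexed by $(\{0,1\}\times\omega)^{<\omega}$.
\end{definition}

Let $DT(X,\delta)$ be the least $\alpha<\omega_1$ for which $B_X$ contains no $\delta$-$\alpha$-tree, with the value $\infty$ if there is no such $\alpha$, and let $DT(X)=\sup_{\delta>0}DT(X,\delta)$. The space $X$ has the \emph{Infinite Tree Property} if $B_X$ contains an infinite $\delta$-tree for some $\delta>0$. Using sprawling trees instead, one obtains $ST(X,\delta)$, $ST(X)$ and the \emph{Infinite Sprawling Tree Property}.

\subsection{The midpoint derivation}
From now on $\kappa\in\{2,\omega\}$ is fixed. The value $\kappa=2$ will give Theorem \ref{t:A} and the value $\kappa=\omega$ will give Theorem \ref{t:B}.

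\begin{definition}
For $K\subset X$ and $\delta>0$, let $m_\delta(K)$ be the set of all $x\in X$ for which there are $p_i,q_i\in K$, $i<\kappa$, such that
\begin{equation}\label{e:split}
x=\tfrac12(p_i+q_i)\ \text{ for all } i<\kappa\quad\text{and}\quad\norm{p_i-p_j}\ge\delta\ \text{ for all } i\ne j.
\end{equation}
Put $m_\delta^0(K)=K$ and $m_\delta^{\alpha+1}(K)=m_\delta(m_\delta^\alpha(K))$. For a limit ordinal $\alpha$, put $m_\delta^\alpha(K)=\bigcap_{\beta<\alpha}m_\delta^\beta(K)$.
\end{definition}

The operation $m_\delta$ preserves inclusions and commutes with translations, so its iterates do as well. If $C$ is convex then $m_\delta(C)\subset C$, and therefore the sets $m_\delta^\alpha(C)$ decrease with $\alpha$.

\begin{lemma}\label{l:trees}
Let $\delta>0$ and $\alpha<\omega_1$. For $\kappa=\omega$ the following hold.
\begin{enumerate}
\item[(a)] $ST(X,\delta)>\alpha$ if and only if $m_\delta^\alpha(B_X)\ne\emptyset$.
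\item[(b)] $B_X$ contains an infinite $\delta$-sprawling tree if and only if there is a non empty set $K\subset B_X$ with $K\subset m_\delta(K)$.
\end{enumerate}
For $\kappa=2$ the same holds for $DT(X,\delta)$ and infinite $\delta$-trees, with $m_{2\delta}$ in place of $m_\delta$.
\end{lemma}

\begin{proof}
For $\kappa=\omega$, the condition $x\in m_\delta(K)$ says that $x$ has a splitting \eqref{e:S} into vectors of $K$. For $\kappa=2$, the condition $x\in m_{2\delta}(K)$ says that $x$ has a splitting \eqref{e:D} into vectors of $K$. Indeed, given \eqref{e:D}, take $(p_0,q_0)=(p,q)$ and $(p_1,q_1)=(q,p)$. Conversely, if $\norm{p_0-p_1}\ge2\delta$, then $\norm{p_i-x}\ge\delta$ for some $i$.

Since $B_X$ is convex, it follows that the sets of roots of the trees of height $\alpha$ contained in $B_X$ obey the recursion which defines the derived sets of $B_X$. So they are these derived sets, and since the latter decrease we get (a). For (b), the set $K$ of all vectors of an infinite tree has the required property. Conversely, given $K$, start from any of its points and keep splitting inside $K$.
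\end{proof}

\section{Bi-Lipschitz embeddings and difference quotients}\label{s:quotients}

Let $\varphi\colon Y\to X$ be a bi-Lipschitz embedding. After multiplying it by a scalar, we have for some $L\ge1$
\[
L^{-1}\norm{y-y'}\le\norm{\varphi(y)-\varphi(y')}\le\norm{y-y'},\qquad y,y'\in Y.
\]
Instead of looking for a derivative of $\varphi$, we keep all its difference quotients. For $K\subset Y$, let
\[
Q(K)=\Big\{\frac{\varphi(y+rk)-\varphi(y)}{r}:\ y\in Y,\ r>0,\ k\in K\Big\}.
\]
Then $Q$ preserves inclusions, $Q(B_Y)\subset B_X$, and $Q(K)$ is non empty whenever $K$ is.

\begin{lemma}\label{l:quotients}
For all $K\subset Y$ and $\delta>0$, we have $Q(m_\delta(K))\subset m_{\delta/L}(Q(K))$.
\end{lemma}

\begin{proof}
Let $k\in m_\delta(K)$, with a splitting $k=\frac12(p_i+q_i)$ as in \eqref{e:split}, and let $y\in Y$ and $r>0$. Put $y_i=y+\frac r2p_i$, so that $y+rk=y_i+\frac r2q_i$. The vectors
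\[
p_i'=\frac{\varphi(y_i)-\varphi(y)}{r/2}\qquad\text{and}\qquad q_i'=\frac{\varphi(y+rk)-\varphi(y_i)}{r/2}
\]
belong to $Q(K)$, and their midpoint is $(\varphi(y+rk)-\varphi(y))/r$. Finally, for $i\ne j$,
\[
\|p_i'-p_j'\|=\frac2r\norm{\varphi(y_i)-\varphi(y_j)}\ge L^{-1}\norm{p_i-p_j}\ge\frac\delta L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (2) and (3) in Theorems \ref{t:A} and \ref{t:B}]
For every $\alpha$ we have
\[
Q(m_\delta^\alpha(B_Y))\subset m_{\delta/L}^\alpha(B_X).
\]
This holds for $\alpha=0$, passes to successors by Lemma \ref{l:quotients}, and passes to limits because $Q$ preserves inclusions. By Lemma \ref{l:trees}(a), we obtain $DT(Y,\delta)\le DT(X,\delta/L)$ and $ST(Y,\delta)\le ST(X,\delta/L)$, which proves (2).

If $K\subset B_Y$ is non empty and $K\subset m_\delta(K)$, then $Q(K)\subset B_X$ is non empty and
\[
Q(K)\subset Q(m_\delta(K))\subset m_{\delta/L}(Q(K)).
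\]
By Lemma \ref{l:trees}(b), this proves (3).
\end{proof}

\section{Diamond graphs and sub-Lipschitz embeddings}\label{s:diamonds}

\subsection{Diamond graphs and their active pairs}
The following are the spaces and the active pairs of \cite[Section 4]{BLP}. We only sort the active pairs into two kinds.

\begin{definition}
For $\alpha<\omega_1$, the diamond $D_\alpha=D_\alpha^\kappa$ is a weighted graph with two \emph{poles}, a bottom $b$ and a top $t$. Its vertex set carries the shortest path metric $d$.
\begin{itemize}
\item $D_0$ is a single edge of length $1$ from $b$ to $t$.
\item To form $D_{\alpha+1}$, take vertices $b$, $t$ and $c_i$, $i<\kappa$. For each $i$, insert a \emph{lower} copy of $D_\alpha$ with bottom $b$ and top $c_i$, and an \emph{upper} copy with bottom $c_i$ and top $t$, both scaled by $\frac12$.
\item For a limit ordinal $\alpha$, take one copy of each $D_\beta$, $\beta<\alpha$, and identify all the bottoms and all the tops.
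\end{itemize}
In every $D_\alpha$, the ordered pair $(b,t)$ is \emph{vertical}. In $D_{\alpha+1}$, the pairs $\{c_i,c_j\}$, $i\neq j$, are \emph{horizontal}. The remaining vertical and horizontal pairs of a diamond are those of the copies it is made of. A pair is \emph{active} if it is vertical or horizontal.

A map $f\colon D_\alpha\to X$ is a \emph{sub-Lipschitz embedding} if there are $A,B>0$ such that $A\,d(u,v)\le\norm{f(u)-f(v)}\le B\,d(u,v)$ for all active pairs.
\end{definition}

A path can only leave a copy through its poles, and gains nothing by doing so. Hence each copy keeps its scaled metric and $d(b,t)=1$. In $D_{\alpha+1}$, the pairs $(b,c_i)$ and $(c_i,t)$ are vertical of length $\frac12$, and $d(c_i,c_j)=1$ for $i\ne j$.

\subsection{Derived sets and embeddings of diamond graphs}
Fix $\delta>0$ and a convex set $C\subset X$. We call $f\colon D_\alpha\to X$ \emph{$(C,\delta)$-admissible}, or just admissible, if
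\begin{align*}
f(v)-f(u)&\in d(u,v)\,C&&\text{for every vertical pair }(u,v),\\
\norm{f(u)-f(v)}&\ge\tfrac\delta2\,d(u,v)&&\text{for every horizontal pair }\{u,v\}.
\end{align*}
Adding a constant to $f$ does not affect these conditions.

\begin{proposition}\label{p:diamond}
For every $\alpha<\omega_1$,
\[
m_\delta^\alpha(C)=\{f(t)-f(b):\ f\colon D_\alpha\to X\text{ is $(C,\delta)$-admissible}\}.
\]
\end{proposition}

\begin{proof}
Call $E_\alpha$ the right-hand side, and note that $E_\alpha\subset C=E_0$. We check that the sets $E_\alpha$ obey the recursion defining $m_\delta^\alpha(C)$.

For a limit ordinal $\alpha$, a map on $D_\alpha$ is admissible if and only if it is so on each $D_\beta$, $\beta<\alpha$. Maps on the $D_\beta$ which vanish at $b$ can be glued exactly when they agree at $t$. So $E_\alpha=\bigcap_{\beta<\alpha}E_\beta$.

For a map $f$ on $D_{\alpha+1}$, put
\[
x=f(t)-f(b),\qquad p_i=2(f(c_i)-f(b)),\qquad q_i=2(f(t)-f(c_i)),
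\]
so that $x=\frac12(p_i+q_i)$. Going through the active pairs, we see that $f$ is admissible if and only if
\begin{enumerate}
\item[(i)] the restriction of $2f$ to each copy, read as a map on $D_\alpha$, is admissible,
\item[(ii)] $\norm{p_i-p_j}\ge\delta$ for $i\ne j$,
\end{enumerate}
and $x\in C$. Now (i) implies $p_i,q_i\in E_\alpha\subset C$, so the condition $x\in C$ is redundant by convexity, and $E_{\alpha+1}\subset m_\delta(E_\alpha)$.

Conversely, let $x$ split as in \eqref{e:split} with $p_i,q_i\in E_\alpha$. Choose admissible maps $g_i,h_i$ on $D_\alpha$ which vanish at $b$ and satisfy $g_i(t)=p_i$ and $h_i(t)=q_i$. Define $f$ as $\frac12g_i$ on the $i$-th lower copy and as $\frac12(p_i+h_i)$ on the $i$-th upper copy. These definitions agree at the shared vertices, where $f(b)=0$, $f(c_i)=\frac12p_i$ and $f(t)=x$. Since (i) and (ii) hold, $x\in E_{\alpha+1}$.
\end{proof}

\begin{proof}[Proof of (1) in Theorems \ref{t:A} and \ref{t:B}]
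By Lemma \ref{l:trees}(a), we must show that $D_\alpha$ sub-Lipschitz embeds into $X$ if and only if $m_\delta^\alpha(B_X)\ne\emptyset$ for some $\delta>0$.

A sub-Lipschitz embedding, scaled so that $B=1$, is $(B_X,2A)$-admissible. So $m_{2A}^\alpha(B_X)\ne\emptyset$ by Proposition \ref{p:diamond}.

Conversely, assume that $m_\delta^\alpha(B_X)\ne\emptyset$. As $\alpha\ge1$, we have $X\ne\{0\}$. Pick a unit vector $e$ and let $C=2e+B_X$. Then $m_\delta^\alpha(C)=2e+m_\delta^\alpha(B_X)$ is non empty, so Proposition \ref{p:diamond} provides a $(C,\delta)$-admissible map $f\colon D_\alpha\to X$. The norms of the vectors of $C$ lie in $[1,3]$, whence
\[
d(u,v)\le\norm{f(u)-f(v)}\le3\,d(u,v)
\]
on vertical pairs. For a horizontal pair $\{u,v\}$ there is, by construction, a vertex $w$ such that $(w,u)$ and $(w,v)$ are vertical pairs of length $\frac12d(u,v)$. The triangle inequality and admissibility then give
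\[
\tfrac\delta2\,d(u,v)\le\norm{f(u)-f(v)}\le3\,d(u,v).
\]
Thus $f$ is a sub-Lipschitz embedding.
\end{proof}

\section{Countable indices and universal spaces}\label{s:countable}

Theorems \ref{t:A} and \ref{t:B} are now proved. We end with two further results of \cite{BLP}. The first is the one obtained there by descriptive set theory. To prove it we thicken a derived set by an open ball, a standard device in the study of dentability (see \cite{DP} and \cite[Chapter 5]{BL}).

\begin{theorem}[{\cite[Theorems 3.17 and 3.23]{BLP}}]\label{t:countable}
For a separable Banach space $X$, the inequality $DT(X)<\omega_1$ is equivalent to the failure of the Infinite Tree Property, and $ST(X)<\omega_1$ is equivalent to the failure of the Infinite Sprawling Tree Property.
\end{theorem}

\begin{proof}
We use Lemma \ref{l:trees}. If $K\subset B_X$ is non empty and $K\subset m_\delta(K)$, then $K\subset m_\delta^\alpha(B_X)$ for all $\alpha$, so the index is $\infty$.

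Conversely, suppose that the index is not a countable ordinal. The supremum defining it may be taken over $\delta=1/n$, so there is $\delta>0$ such that $K_\alpha=m_\delta^\alpha(B_X)$ is non empty for all $\alpha<\omega_1$. The closures of these sets decrease and $X$ has a countable base, so $\overline{K_\alpha}=\overline{K_{\alpha+1}}$ for some $\alpha<\omega_1$. Let $O$ be the open unit ball and $U=K_\alpha+O$. This set depends only on $\overline{K_\alpha}$, and therefore
\[
U=K_{\alpha+1}+O=\bigcup_{z\in O}m_\delta(K_\alpha+z)\subset m_\delta(U).
\]
Hence $K=\frac12U$ is a non empty subset of $B_X$ with $K\subset m_{\delta/2}(K)$.
\end{proof}

Following \cite{BLP}, say that $X$ has the \emph{Slice Point of Continuity Property} if for every non empty bounded $M\subset X$ and every $\varepsilon>0$, some open half-space $H$ meets $M$ and each point of $H\cap M$ has a weak neighborhood $V$ with $\diam(V\cap M)<\varepsilon$.

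\begin{corollary}[{cf.\ \cite[Corollary 6.9]{BLP}}]
Let $X$ be a separable Banach space into which $D_\alpha^\omega$ sub-Lipschitz embeds for every $\alpha<\omega_1$. Then $X$ has the Infinite Sprawling Tree Property and fails the Slice Point of Continuity Property.
\end{corollary}

\begin{proof}
Take $\kappa=\omega$. Theorems \ref{t:B}(1) and \ref{t:countable} give the first assertion, and so a non empty set $K\subset B_X$ with $K\subset m_\delta(K)$. Let $M$ be its convex hull. An open half-space which meets $M$ contains some $x\in K$, and $x$ splits as in \eqref{e:split} with $p_i,q_i\in K$.

We now argue as in \cite[Lemma 3.9]{BLP}, where the idea is traced to \cite{LLT}. Let $V$ be a weak neighborhood of $x$. Any finite family of functionals converges along a subsequence of $(p_i)$, so there are $i\ne j$ for which both points $x\pm\frac12(p_i-p_j)$ lie in $V$. These points are $\frac12(p_i+q_j)$ and $\frac12(p_j+q_i)$, which belong to $M$. Hence $\diam(V\cap M)\ge\delta$.
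\end{proof}

The spaces $D_\alpha^\omega$ are countable and complete \cite[Proposition 2.7]{Basset}. The corollary therefore applies to every separable Banach space which contains a bi-Lipschitz copy of each countable complete metric space.

\end{document}
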